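# Random zeroes on symplectic manifolds: holes and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be the Gaussian almost holomorphic section of the $N$-th power of a prequantum line bundle over a compact symplectic $2n$-manifold. The almost complex structure is real analytic, but need not be integrable. We prove that the zero set of $s$ misses a ball of radius $r$ with probability $\exp(-\Theta((Nr^2)^{n+1}))$, and that it deviates from equidistribution by $\varepsilon$ with probability $\exp(-\Theta(\varepsilon^2N^{n+1}))$.

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$, let $J$ be a compatible almost complex structure, and put $g=\omega(\cdot,J\cdot)$. Let $L$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$. We assume that $M$, $\omega$ and $J$ are real analytic. This excludes no symplectic manifold: $\omega$ is analytic in a suitable atlas [KL], and polar decomposition with respect to an analytic metric then gives an analytic $J$.

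By [GU] and [MM1], the Bochner Laplacian on $L^N$ satisfies
$$
\operatorname{spec}(\nabla^*\nabla-nN)\subset[-C,C]\cup[2N-C,\infty). \tag{0.1}
$$
The eigensections belonging to $[-C,C]$ span the space $\mathcal H_N$ of *almost holomorphic sections*, of dimension $\asymp N^n$. If $J$ is integrable, these are the holomorphic sections. Take an orthonormal eigenbasis $e_j$ of $\mathcal H_N$ and independent standard complex Gaussians $\zeta_j$, and set
$$
s=N^{-n/2}\sum_j\zeta_je_j .
$$
By Sard's theorem, the zero set $Z_s$ is almost surely an oriented submanifold of codimension two. Our first result determines the order of the hole probability
$$
p(y,r)=\mathbb P\big(Z_s\cap B(y,r)=\emptyset\big).
$$

**Theorem 1.** *For every $y\in M$ and $CN^{-1/2}\le r\le c$,*
$$
\exp\big(-C(Nr^2)^{n+1}\big)\le p(y,r)\le\exp\big(-c(Nr^2)^{n+1}\big).
$$

The letters $c$ and $C$ stand for positive constants that depend only on $(M,\omega,J,L)$ and may change from one place to another. The integer $N$ is always sufficiently large.

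The second result concerns the discrepancy
$$
D(s)=\sup_\varphi\Big|\frac1N\int_{Z_s}\varphi-\frac1{2\pi}\int_M\omega\wedge\varphi\Big|,
$$
where $\varphi$ runs over the smooth $(2n-2)$-forms with $|d\varphi|\le1$.

**Theorem 2.** *For $CN^{-1/2}\le\varepsilon\le c$,*
$$
\exp\big(-C\varepsilon^2N^{n+1}\big)\le\mathbb P\big(D(s)\ge\varepsilon\big)\le\exp\big(-c\,\varepsilon^2N^{n+1}\big).
$$

Sodin and Tsirelson [ST] found the order of the hole probability for the Gaussian entire function. Shiffman, Zelditch and Zrebiec [SZZ] obtained the speed $N^{n+1}$ on compact Kähler manifolds, for a fixed domain, or for a fixed test form and fixed $\varepsilon$. Later work treats noncompact complex manifolds [DLM] and gives exact rates on Riemann surfaces [ZZ, WX]. These results all concern holomorphic sections.

Almost holomorphic sections are the source of Donaldson's symplectic submanifolds [Do]. Their random theory was developed by Bleher, Shiffman and Zelditch [BSZ, SZ], who found the scaling limits of the correlations between zeroes in a closely related ensemble. To our knowledge, no large deviation or hole estimate of exponential strength was available for non-integrable $J$. In that case $\log|s|$ need not be quasi-plurisubharmonic, the current $Z_s$ need not be positive, and $\mathcal H_N$ need not contain the $N$-th power of any nonzero section of $L$.

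For the lower bounds (Sections 1 and 2), we construct a section in $\mathcal H_N$ that has no zeroes in a ball of fixed size. For the upper bounds (Sections 3–5), we estimate the variation of the argument of $s$ by continuing $s$ to a complexification of $M$. Both parts use analyticity, and we do not know whether the theorems hold for every $C^\infty$ structure $J$.

## 1. Proof of the lower bounds

Around each $y\in M$ we fix analytic Darboux coordinates $x\in\mathbb R^{2n}$, centred at $y$, in which $J$ is standard at the origin. Put $z_j=x_j+ix_{n+j}$ and $w_j=x_j-ix_{n+j}$. Then $g^{jk}=\delta_{jk}+O(|x|)$, and the Riemannian volume is Lebesgue measure. In a suitable unitary frame, sections become functions and
$$
\nabla=d-iNA,\qquad A=\tfrac i4(z\cdot dw-w\cdot dz),\qquad
\nabla^*\nabla=-\sum_{j,k}(\partial_j-iNA_j)g^{jk}(\partial_k-iNA_k). \tag{1.1}
$$
By compactness, we can arrange that the $g^{jk}$ are holomorphic and uniformly bounded in a complex ball whose radius does not depend on $y$.

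We need two facts about the kernel of the orthogonal projection $\Pi$ onto $\mathcal H_N$. By [KMM],
$$
|\Pi(x,x')|+N^{-1/2}|\nabla\Pi(x,x')|\le CN^ne^{-c\sqrt N\,d(x,x')}. \tag{1.2}
$$
By [MM2], locally uniformly in $x,x'$ and uniformly in $y$,
$$
\Big(\frac{2\pi}N\Big)^n\Pi\Big(\frac x{\sqrt N},\frac{x'}{\sqrt N}\Big)\longrightarrow
\exp\big(\tfrac12z\cdot\overline{z'}-\tfrac14|z|^2-\tfrac14|z'|^2\big). \tag{1.3}
$$
The coordinates and frame of [MM2] differ from ours by $O(|x|^2)$ and by a phase $O(N|x|^3)$, which does not affect the limit.

We also need two Gaussian inequalities. If $(\xi_\nu)$ is a centred complex Gaussian vector with $\mathbb E|\xi_\nu|^2\le C$, then Šidák's inequality [Si], applied to real and imaginary parts, gives
$$
\mathbb P\big(|\xi_\nu|\le b_\nu\text{ for all }\nu\big)\ge\prod_{b_\nu\le1}cb_\nu^2\ \prod_{b_\nu>1}\exp\big(-Ce^{-cb_\nu^2}\big). \tag{1.4}
$$
The density of $s$ is proportional to $\exp(-N^n\|s\|_2^2)$. Hence, for $s_0\in\mathcal H_N$ and a symmetric Borel set $\mathcal K\subset\mathcal H_N$,
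$$
\mathbb P(s-s_0\in\mathcal K)\ge\exp\big(-N^n\|s_0\|_2^2\big)\,\mathbb P(s\in\mathcal K). \tag{1.5}
$$

As in [ST, SZZ], we create a hole by making one zero-free section dominate the rest. That section comes from the next lemma, proved in Section 2.

**Lemma 1.** *For every $y\in M$ there is $\sigma_y\in\mathcal H_N$ such that*

(a) *$|\sigma_y(x)|\le Ce^{-cNd(x,y)^2}$ on $M$;*

(b) *$|\sigma_y(x)|\ge\frac12e^{-Nd(x,y)^2}$ for $d(x,y)\le c$;*

(c) *in the chart at $y$, $\sigma_y(x/\sqrt N)\to e^{-|x|^2/4}$ locally uniformly in $x$ and uniformly in $y$.*

**Lemma 2.** *There are a $cN^{-1/2}$-separated set $\{y_\nu\}$ and a centred complex Gaussian vector $(\xi_\nu)$ with $\mathbb E|\xi_\nu|^2\le C$ such that $s=\sum_\nu\xi_\nu\sigma_{y_\nu}$.*

*Proof.* Let $0<\eta\le1$, and take a maximal $\eta N^{-1/2}$-separated set $\{y_\nu\}$. Partition $M$ into cells $U_\nu\subset B(y_\nu,\eta N^{-1/2})$. For a section $f$, put
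$$
\ell_\nu(f)=\Big(\frac N{2\pi}\Big)^n\int_{U_\nu}f,\qquad Sf=\sum_\nu\ell_\nu(f)\,\sigma_{y_\nu},
$$
where the integral is computed in the frame at $y_\nu$.

By (1.2) and (a), the kernel of $S-\Pi$ is at most $CN^ne^{-c\sqrt Nd(x,x')}$, uniformly in $\eta$. By (1.3) and (c), it is at most $(C_R\eta+o(1))N^n$ where $\sqrt Nd(x,x')\le R$. Choose $R$ large and then $\eta$ small. Schur's test gives $\|S-\Pi\|\le\frac12$.

Thus $S$ is invertible on $\mathcal H_N$, with $\|S^{-1}\|\le2$. Put $\xi_\nu=\ell_\nu(S^{-1}s)$. Since $|\ell_\nu(f)|\le CN^{n/2}\|f\|_2$, the variances are bounded. ∎

*Lower bound in Theorem 1.* Put $d_\nu=d(y_\nu,y)$. For a small constant $b$ and a large constant $R$, let
$$
b_\nu=be^{-Nr^2}\quad\text{if }d_\nu\le Rr,\qquad b_\nu=\sqrt N\,d_\nu\quad\text{otherwise}.
$$
If $|\xi_\nu|\le b_\nu$ for all $\nu$, then (a) shows that on $B(y,r)$
$$
|s|\le Cbe^{-Nr^2}+Ce^{-cR^2Nr^2}<\tfrac12e^{-Nr^2}.
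$$
There are at most $C(Nr^2)^n$ indices of the first kind, and $\sum e^{-cb_\nu^2}\le C$ over those of the second kind. By (1.4), the displayed inequality has probability at least $\exp(-C(Nr^2)^{n+1})$.

Since $N^n\|\sigma_y\|_2^2\le C$, (1.5) gives the same bound for the probability that $|s-\sigma_y|<\frac12e^{-Nr^2}$ on $B(y,r)$. By (b), such an $s$ has no zeroes in this ball. ∎

*Lower bound in Theorem 2.* Let $N^{-1/2}\le\delta\le c$. Take a maximal $R\delta$-separated set $\{x_i\}$ and put $s_0=\sum_i\sigma_{x_i}$. If $R$ is a large constant, then (a) and (b) give $|s_0|\le C$ on $M$, and $|s_0|\ge\frac14e^{-N\delta^2}$ on each ball $B(x_i,\delta)$.

Apply (1.4) with $b_\nu=be^{-N\delta^2}$ for all $\nu$, and then (1.5). With probability at least $\exp(-C\delta^2N^{n+1})$, we have $|s-s_0|<\frac14e^{-N\delta^2}$ on $M$, so $Z_s$ misses all these balls.

Let $\chi_i\ge0$ be supported in $B(x_i,\delta)$ and equal to $1$ on $B(x_i,\delta/2)$, with $|d\chi_i|\le C/\delta$. The test form $c\delta\sum_i\chi_i\,\omega^{n-1}$ shows that $D(s)\ge c\delta$. Take $\delta=C\varepsilon$. ∎

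## 2. Peak sections without zeroes

This section proves Lemma 1. We use a complex WKB construction of the kind familiar from analytic microlocal analysis [Sj]. For integrable $J$, the lemma also follows from the Bergman kernel asymptotics of [RSV, De]. Put
$$
h=\frac1N,\qquad P=\frac{\nabla^*\nabla-nN}{2N}.
$$
We work in the chart at $y$, allowing $x$ to be complex. The first ingredient is an $n$-parameter family of solutions of the eikonal equation.

**Claim 1.** *There is a function $\Psi(x,\theta)$, holomorphic and bounded by $C$ in a fixed neighbourhood of the origin of $\mathbb C^{2n}\times\mathbb C^n$, such that*
$$
\Psi(0,\theta)=0,\qquad \Psi=z\cdot\theta-\tfrac14z\cdot w+O\big((|x|+|\theta|)^3\big),
$$
*and the form $v=d_x\Psi-iA$ satisfies $\sum g^{jk}v_jv_k=0$.*

Put $\psi=\Psi(\cdot,0)$. For real $x$ we have $\psi=-\frac14|x|^2+O(|x|^3)$.

Let $\rho>0$ be small and $m=\lfloor\rho^3N\rfloor$. Until $\rho$ is fixed, the constants do not depend on it. Introduce an auxiliary variable $u\in\mathbb C^n$, and consider power series
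$$
a=\sum_{|\alpha|\le m+1}a_\alpha(x)u^\alpha=\sum a_{\alpha\beta\gamma}u^\alpha z^\beta w^\gamma,
\qquad
\|a\|=\sum|a_{\alpha\beta\gamma}|\Big(\frac\rho4\Big)^{|\alpha|}\rho^{|\beta|+|\gamma|}<\infty .
$$
"Degree" will mean total degree in $(u,z,w)$. With $a$ we associate the function
$$
Ea(x)=\sum_\alpha a_\alpha(x)\,(h\partial_\theta)^\alpha e^{N\Psi(x,\theta)}\Big|_{\theta=0}.
$$

**Claim 2.** *For complex $|x|\le2\rho^2$,*
$$
|e^{-N\psi}Ea-a_{000}|\le C\rho^{-1}(|x|+h)\|a\|.
$$
*If $a$ has no terms of degree $\le m$, then $|e^{-N\psi}Ea|\le2^{-m}\|a\|$ there.*

Let $\mathcal P$ be the space of polynomials in $(u,w)$ of degree at most $m$, and let $W=\sum w_j\partial_{w_j}$.

**Claim 3.** *There is a linear operator $Q$ on $\mathcal P$ such that*
$$
\|(Q-W)a\|\le C\rho\big(\|a\|+\|Wa\|\big),
$$
*and $|PEa-EQa|\le CN2^{-m}\|a\|$ for real $|x|\le\rho^2$.*

*Proof of Lemma 1.* The operator $W$ is diagonal on monomials, with non-negative integer eigenvalues. So for $|\lambda|=\frac12$, both $(\lambda-W)^{-1}$ and $W(\lambda-W)^{-1}$ have norm at most $2$. By Claim 3 and the Neumann series,
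$$
(\lambda-Q)^{-1}=(\lambda-W)^{-1}+O(\rho).
$$
We now fix $\rho$ so small that the polynomial
$$
a^*=\frac1{2\pi i}\oint_{|\lambda|=1/2}(\lambda-Q)^{-1}1\,d\lambda
$$
satisfies $\|a^*-1\|\le\frac12$.

Let $\chi$ be a smooth cutoff supported in $\{|x|<\rho^2\}$ and equal to $1$ on $\{|x|\le\rho^2/2\}$. Regard $Fa=\chi Ea$ as a global section. On the support of $d\chi$ we have $\operatorname{Re}\psi\le-c$. There, by Claim 2 and Cauchy's estimates, $Ea$ and its gradient are $O(e^{-cN}\|a\|)$. Together with Claim 3, this gives
$$
\|(PF-FQ)a\|_2\le e^{-cN}\|a\|.
$$
Integrate the identity
$$
(\lambda-P)^{-1}F-F(\lambda-Q)^{-1}=(\lambda-P)^{-1}(PF-FQ)(\lambda-Q)^{-1}
$$
over $|\lambda|=\frac12$. By (0.1), $\|(\lambda-P)^{-1}\|\le3$ on this circle, and the corresponding Riesz projection is $\Pi$. Hence $\|\Pi F1-Fa^*\|_2\le e^{-cN}$.

Both $\Pi F1$ and $Fa^*$ have covariant derivatives bounded by $N^C$, by (1.2) and Claim 2 respectively. Their difference is therefore exponentially small in the supremum norm as well. Thus $\sigma_y=\Pi F1/a^*_{000}$ lies in $\mathcal H_N$ and, uniformly on $M$,
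$$
\sigma_y=\chi\,e^{N\psi}\big(1+O(|x|+h)\big)+O(e^{-cN}).
$$
Statements (a), (b) and (c) follow. ∎

*Proof of Claim 1.* On the space of pairs $(x,v)$, consider
$$
\Omega=\sum dv_j\wedge dx_j+i\omega,\qquad H=\tfrac12\sum g^{jk}(x)v_jv_k,
$$
and the vector field $X$ defined by $\iota_X\Omega=dH$. The graph of a $1$-form $v$ is Lagrangian for $\Omega$ exactly when $v+iA$ is closed.

The field $X$ vanishes on $\{v=0\}$. Its linearization $\mathcal L$ at $(x_0,0)$ annihilates the $x$-directions and acts on $v$ by $\pm iJ^t(x_0)$. So its eigenvalues are $0,1,-1$, and the eigenspace of $1$ has a basis $E_1(x_0),\dots,E_n(x_0)$ holomorphic in $x_0$. At the origin, writing $v=v'\cdot dz+v''\cdot dw$, the linearized system is
$$
\dot z=-2v'',\qquad\dot w=-2v',\qquad\dot v'=v',\qquad\dot v''=-v''. \tag{2.1}
$$

We parametrize the unstable manifolds by Poincaré's method. We look for
$$
K(x_0,t)=(x_0,0)+\sum t_jE_j(x_0)+k(x_0,t),\qquad k=O(|t|^2),
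$$
such that $t\cdot\partial_tK=X(K)$. If $X_2$ is the nonlinear part of $X$ at $(x_0,0)$, this equation reads
$$
k=(t\cdot\partial_t-\mathcal L)^{-1}X_2\Big(\sum t_jE_j+k\Big).
$$
The matrices $(d-\mathcal L)^{-1}$, $d=2,3,\dots$, are uniformly bounded. So the right-hand side is a contraction on a small ball in the space of absolutely convergent series on a small polydisc. This gives $K$, holomorphic in $(x_0,t)$.

The flow of $X$ corresponds to dilations of $t$, and it preserves $H$ and $\Omega$. Letting the dilation factor tend to zero, we find that $K^*H=0$ and that $K^*\Omega$ is the pullback of $i\omega$ under $(x_0,t)\mapsto x_0$.

Now restrict $x_0$ to the plane $\{w=2\theta\}$, on which $\omega$ vanishes. The image of $K$ is then a Lagrangian submanifold of $\{H=0\}$. By (2.1) and the inverse function theorem, it is the graph of a form
$$
v(x,\theta)=(\theta-\tfrac12w)\cdot dz+O\big((|x|+|\theta|)^2\big). \tag{2.2}
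$$
Take for $\Psi$ the primitive of $v+iA$ that vanishes at $x=0$. ∎

*Proof of Claim 2.* Since $\Psi(0,\theta)=0$, we have $|\Psi(x,\theta)-\psi(x)|\le C|x||\theta|$ when all $|\theta_j|\le t_0$, for a fixed $t_0$. Let $k=|\alpha|\ge1$. Cauchy's estimate on the polydisc of radius $t=hk/(|x|+hk/t_0)\le t_0$ gives
$$
\Big|(h\partial_\theta)^\alpha e^{N(\Psi-\psi)}\big|_{\theta=0}\Big|\le\Big(\frac{hk}t\Big)^ke^{CN|x|t}\le\big(C(|x|+hk)\big)^k.
$$
Hence a monomial $a=u^\alpha z^\beta w^\gamma$ of degree $d\ge1$ satisfies
$$
|e^{-N\psi}Ea|\le\big(C\rho^{-1}(|x|+h|\alpha|)\big)^d\|a\|.
$$
Since $|x|\le2\rho^2$ and $h|\alpha|\le2\rho^3$, the expression in brackets is at most $\frac12$. Its $d$-th power is therefore at most $2^{-d}$, and also at most
$$
C\rho^{-1}(|x|+hd)2^{1-d}\le C\rho^{-1}(|x|+h).
$$
Sum over the monomials. ∎

*Proof of Claim 3.* For a holomorphic function $b(x,\theta)$, write $\hat b=b(x,h\partial_u)$. Leibniz's rule gives
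$$
\sum_\alpha a_\alpha(x)(h\partial_\theta)^\alpha\big(be^{N\Psi}\big)\big|_{\theta=0}=E(\hat ba). \tag{2.3}
$$
On polynomials of degree at most $m$, we have $\|h\partial_{u_j}\|\le4\rho^2$. So on such polynomials $\|\hat b\|$ is bounded by the Taylor series of $b$, with coefficients replaced by their moduli, evaluated at $z_j=w_j=\rho$ and $\theta_j=4\rho^2$.

By (1.1) and the eikonal equation,
$$
e^{-N\Psi}Pe^{N\Psi}=-\sum g^{jk}v_j\partial_k-\tfrac12\Big(n+\sum\partial_j(g^{jk}v_k)\Big)-\tfrac h2\sum\partial_jg^{jk}\partial_k .
$$
At the origin, $g^{-1}(dz_j,dw_k)=2\delta_{jk}$. By (2.2), on functions of $w$ alone this operator equals
$$
W+b_0+\sum b_j\partial_{w_j}+h\sum b_{jk}\partial_{w_j}\partial_{w_k},
$$
with holomorphic coefficients satisfying
$$
b_0=O(|x|+|\theta|),\qquad b_j=O(|x|^2+|\theta|+h),\qquad b_{jk}=O(1).
$$
By (2.3), for $a\in\mathcal P$,
$$
PEa=E(Wa+Ba),\qquad B=\hat b_0+\sum\hat b_j\partial_{w_j}+h\sum\hat b_{jk}\partial_{w_j}\partial_{w_k}. \tag{2.4}
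$$
We have $\|\hat b_0\|\le C\rho$, $\|\hat b_j\|\le C\rho^2$ and $\|\hat b_{jk}\|\le C$. Also
$$
\|\partial_{w_j}a\|\le\rho^{-1}\|Wa\|,\qquad \|h\partial_{w_j}\partial_{w_k}a\|\le hm\rho^{-2}\|Wa\|\le\rho\|Wa\|.
$$
Consequently
$$
\|Ba\|\le C\rho\big(\|a\|+\|Wa\|\big). \tag{2.5}
$$

It remains to remove from $Ba$ the variable $z$ and the terms of high degree. Let $\pi$ denote truncation to degree $\le m$. Write $\partial_{\theta_j}\Psi=z_j+R_j$. The function $R_j$ vanishes to second order, so $\|\hat R_j\|\le C\rho^2$. Applying (2.3) with $b=\partial_{\theta_j}\Psi$ gives
$$
E(z_ja)=E\big((u_j-\hat R_j)a\big).
$$

Split the monomials of a polynomial $a(u,z,w)$ of degree $\le m$ according to the first $z_j$ that divides them. This gives
$$
a=a|_{z=0}+\sum z_ja^{(j)},\qquad \rho\sum\|a^{(j)}\|\le\|a\|.
$$
The operator $Ta=\pi\sum(u_j-\hat R_j)a^{(j)}$ has norm at most $\frac14+C\rho\le\frac12$. For real $|x|\le\rho^2$ we have $|e^{N\psi}|\le1$, so Claim 2 yields
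$$
Ea=E(a|_{z=0})+E(Ta)+O(2^{-m}\|a\|).
$$
Iterating, we obtain
$$
Ea=E(\mathcal Ra)+O(2^{-m}\|a\|),\qquad\text{where }\ \mathcal Ra=\sum_{k\ge0}(T^ka)|_{z=0}\in\mathcal P
$$
and $\|\mathcal R\|\le2$. Put $Q=W+\mathcal R\pi B$. Both assertions follow from (2.4), (2.5) and Claim 2, since $\|W\|\le N$ on $\mathcal P$. ∎

## 3. Large deviations of the local maxima

Fix $y\in M$, $r\le\operatorname{diam}M$ and $CN^{-1/2}\le\delta\le cr$. Let $y_1,\dots,y_q$ be a maximal $\delta$-separated subset of the closed ball $B(y,r)$, so that $q\asymp(r/\delta)^{2n}$.

Let $\mu_i$ be the maximum of $|s|$ on $B(y_i,\delta)$. We show below that, in the chart at $y_i$, the section $s$ extends holomorphically to the polydisc $\{|x_j|\le12\delta\}\subset\mathbb C^{2n}$. Let $\mathcal M_i$ be its maximum modulus there.

**Lemma 3.** *Outside an event of probability at most $\exp(-c\,\delta^2r^{2n}N^{n+1})$,*
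$$
\sum_i\log^+\mathcal M_i\le CqN\delta^2 \tag{3.1}
$$
*and*
$$
\sum_i\log^-\mu_i\le qN\delta^2. \tag{3.2}
$$

*Proof of* (3.1). We turn the eigenvalue equation into a homogeneous elliptic equation by adding variables, as in [Li]. Let $\ell=R\delta$, with $R$ a large constant, and let $\Lambda=N\ell^2$. Let $\lambda_j\le CN$ be the eigenvalue of $\nabla^*\nabla$ on $e_j$. Define $\kappa_j\in[0,C]$ by
$$
(\Lambda+\kappa_j)^2=\Lambda^2+\lambda_j\ell^2,
$$
and put $s_\tau=N^{-n/2}\sum\zeta_je^{\kappa_j\tau}e_j$. Since the $A_j$ are linear, (1.1) shows that in the chart at $y_i$ the function
$$
U(x,t,\tau)=e^{i\Lambda t+\Lambda\tau}s_\tau(\ell x)
$$
solves
$$
\Big(\sum(\partial_j-A_j\partial_t)\,g^{jk}(\ell x)\,(\partial_k-A_k\partial_t)+\partial_t^2+\partial_\tau^2\Big)U=0
$$
on $[-1,1]^{2n+2}$.

This equation is uniformly elliptic, and its coefficients are holomorphic and uniformly bounded in a fixed complex neighbourhood of the cube. By the interior analyticity estimate [MN], $U$ extends holomorphically to a complex ball of fixed radius about the origin, and satisfies $|U|^2\le C\int_{[-1,1]^{2n+2}}|U|^2$ there. For large $R$, this gives the required extension of $s$ and the bound
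$$
\mathcal M_i^2\le e^{CN\delta^2}Y_i,\qquad Y_i=\delta^{-2n}\int_{-1}^1\int_{B(y_i,C\delta)}|s_\tau|^2\,d\tau .
$$
These balls have bounded overlap, so
$$
\frac1q\sum_iY_i\le Cr^{-2n}Y,\qquad Y=\int_{-1}^1\int_{B(y,2r)}|s_\tau|^2\,d\tau .
$$

The quantity $N^nY$ is a non-negative Hermitian form in $(\zeta_j)$. Its norm is at most $C$, and by (1.2) its trace is at most $C(Nr^2)^n$. Hence
$$
\mathbb Ee^{cN^nY}\le e^{C(Nr^2)^n}.
$$
Since $N\delta^2$ is large, Markov's inequality gives $Y\le r^{2n}N\delta^2$ outside an event of the required probability. By concavity of the logarithm,
$$
\sum_i\log^+Y_i\le q\log(1+CN\delta^2),
$$
and (3.1) follows. ∎

*Proof of* (3.2). We use the near independence of the values of $s$ at separated points, as in [SZZ]. Let $R$ be a large constant. In each ball $B(y_i,\delta/4)$ choose $k\asymp(N\delta^2)^n$ points, so that all $kq$ points $x_\nu$ are $RN^{-1/2}$-separated.

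The covariance matrix of the values $s(x_\nu)$ is $\big(N^{-n}\Pi(x_\nu,x_{\nu'})\big)$. By (1.3), its diagonal entries are at least $c$. By (1.2), its off-diagonal row sums are small when $R$ is large. So its least eigenvalue is at least $c$, and each $s(x_\nu)$, given the preceding ones, is a complex Gaussian of variance at least $c$.

Such a variable $\xi$ satisfies $\mathbb E\max(1,|\xi|^{-1})\le C$, whatever its mean. Therefore
$$
\mathbb E\exp\Big(k\sum_i\log^-\mu_i\Big)\le\mathbb E\prod_\nu\max\big(1,|s(x_\nu)|^{-1}\big)\le C^{kq}.
$$
Thus (3.2) fails with probability at most $\exp(-\frac12kqN\delta^2)$, and $kq\asymp(Nr^2)^n$. ∎

## 4. Mean upper bound for $|\operatorname{Im}(\nabla s/s)|$

The real $1$-form $\beta_s=\operatorname{Im}(\nabla s/s)$ is defined off $Z_s$. In a chart it equals $d\arg s-NA$. It will play the role that $\log|s|$ plays in the holomorphic theory.

**Lemma 4.** *Let $r\le\operatorname{diam}M$ and $CN^{-1/2}\le\delta\le cr$. Then*
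$$
\mathbb P\Big(\int_{B(y,r)}|\beta_s|\ge CN\delta r^{2n}\Big)\le\exp\big(-c\,\delta^2r^{2n}N^{n+1}\big).
$$

The deterministic ingredient counts real zeroes by Jensen's formula in the complexification, as Donnelly and Fefferman [DF] did for nodal sets. As in [ST], an upper bound everywhere and a lower bound at one point of each small ball suffice.

**Claim 4.** *Let $f$ be holomorphic near the polydisc $\{|x_j|\le3\}\subset\mathbb C^{2n}$, with $|f|\le\mathcal M$ there. Let $I=[-\frac12,\frac12]$ and $x^*\in I^{2n}$. Then*
$$
\int_{I^{2n}}|d\arg f|\le C\log\frac{2\mathcal M}{|f(x^*)|}.
$$

*Proof of Lemma 4.* In the chart at $y_i$, the ball $B(y_i,\delta)$ lies in the cube $[-2\delta,2\delta]^{2n}$, on which $|A|\le C\delta$. Rescale Claim 4 by $4\delta$, and take for $x^*$ a point where $|s|=\mu_i$. This gives
$$
\int_{B(y_i,\delta)}|\beta_s|\le C\delta^{2n-1}\big(N\delta^2+\log^+\mathcal M_i+\log^-\mu_i\big).
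$$
These balls cover $B(y,r)$. Sum over $i$ and apply Lemma 3. ∎

*Proof of Claim 4.* First let $f$ be a function of one variable, and let $t_0\in I$ with $f(t_0)\ne0$. After a rotation we may assume that $f(t_0)>0$. For $0<\vartheta<\pi$, put
$$
f_\vartheta(t)=\frac{e^{-i\vartheta}f(t)-e^{i\vartheta}\overline{f(\bar t)}}{2i}.
$$
This function vanishes at the real points where $\arg f\equiv\vartheta\pmod\pi$. Moreover, $|f_\vartheta|\le\mathcal M$ and $|f_\vartheta(t_0)|=f(t_0)\sin\vartheta$. Jensen's formula in the disc $|t-t_0|\le2$ bounds the number of its zeroes in $I$ by
$$
\log_2\frac{\mathcal M}{f(t_0)\sin\vartheta}.
$$
Integrating over $\vartheta$ bounds the total variation of the argument:
$$
\int_I|d\arg f|\le\pi\log_2\frac{2\mathcal M}{|f(t_0)|}.
$$
In several variables, apply this on every line parallel to a coordinate axis, and average over $t_0$. We obtain
$$
\int_{I^{2n}}|d\arg f|\le C\int_{I^{2n}}V,\qquad V=\log\frac{2\mathcal M}{|f|}.
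$$

It remains to show that $\int_{I^{2n}}V\le CV(x^*)$. The function $V$ is positive and superharmonic in each variable. So it is enough to prove this inequality in one variable and apply it $2n$ times.

By the Riesz decomposition in the disc $|t|<3$, we need only consider positive harmonic functions and Green functions $G(\cdot,t')$. Harnack's inequality covers the harmonic functions and the case $|t'|>1$. For $|t'|\le1$, we have $\int_IG(t,t')\,dt\le C$ and $G(x^*,t')\ge c$. ∎

## 5. Proof of the upper bounds

Since $s$ is transversal to zero, $d(d\arg s)=2\pi[Z_s]$ as currents in each chart. Hence $d\beta_s=2\pi[Z_s]-N\omega$. That is, for every smooth $(2n-2)$-form $\varphi$,
$$
\int_{Z_s}\varphi-\frac N{2\pi}\int_M\omega\wedge\varphi=\frac1{2\pi}\int_M\beta_s\wedge d\varphi. \tag{5.1}
$$
In particular, $D(s)\le CN^{-1}\int_M|\beta_s|$. Lemma 4, with $r=\operatorname{diam}M$ and $\delta=c\varepsilon$, gives the upper bound in Theorem 2.

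Now suppose that $Z_s$ misses $B(y,r)$. Apply (5.1) to $\varphi=\chi\omega^{n-1}$, where $\chi\ge0$ is supported in $B(y,r)$, equals $1$ on $B(y,r/2)$, and satisfies $|d\chi|\le C/r$. We get
$$
\int_{B(y,r)}|\beta_s|\ge cNr^{2n+1}.
$$
By Lemma 4, with $\delta$ a small constant multiple of $r$, this has probability at most $\exp(-c(Nr^2)^{n+1})$. This completes the proof of Theorem 1. ∎

## References

[BSZ] P. Bleher, B. Shiffman, S. Zelditch, *Universality and scaling of zeros on symplectic manifolds*, MSRI Publ. 40 (2001).

[De] A. Deleporte, *Toeplitz operators with analytic symbols*, J. Geom. Anal. 31 (2021).

[Do] S. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

[DF] H. Donnelly, C. Fefferman, *Nodal sets of eigenfunctions on Riemannian manifolds*, Invent. Math. 93 (1988).

[DLM] A. Drewitz, B. Liu, G. Marinescu, *Gaussian holomorphic sections on noncompact complex manifolds*, J. Inst. Math. Jussieu (2025).

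[GU] V. Guillemin, A. Uribe, *The Laplace operator on the n-th tensor power of a line bundle: eigenvalues which are uniformly bounded in n*, Asymptotic Anal. 1 (1988).

[KMM] Yu. Kordyukov, X. Ma, G. Marinescu, *Generalized Bergman kernels on symplectic manifolds of bounded geometry*, Comm. Partial Differential Equations 44 (2019).

[KL] F. Kutzschebauch, F. Loose, *Real analytic structures on a symplectic manifold*, Proc. Amer. Math. Soc. 128 (2000).

[Li] F.-H. Lin, *Nodal sets of solutions of elliptic and parabolic equations*, Comm. Pure Appl. Math. 44 (1991).

[MM1] X. Ma, G. Marinescu, *The spin$^c$ Dirac operator on high tensor powers of a line bundle*, Math. Z. 240 (2002).

[MM2] X. Ma, G. Marinescu, *Generalized Bergman kernels on symplectic manifolds*, Adv. Math. 217 (2008).

[MN] C. Morrey, L. Nirenberg, *On the analyticity of the solutions of linear elliptic systems of partial differential equations*, Comm. Pure Appl. Math. 10 (1957).

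[RSV] O. Rouby, J. Sjöstrand, S. Vũ Ngọc, *Analytic Bergman operators in the semiclassical limit*, Duke Math. J. 169 (2020).

[SZ] B. Shiffman, S. Zelditch, *Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds*, J. Reine Angew. Math. 544 (2002).

[SZZ] B. Shiffman, S. Zelditch, S. Zrebiec, *Overcrowding and hole probabilities for random zeros on complex manifolds*, Indiana Univ. Math. J. 57 (2008).

[Si] Z. Šidák, *Rectangular confidence regions for the means of multivariate normal distributions*, J. Amer. Statist. Assoc. 62 (1967).

[Sj] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[ST] M. Sodin, B. Tsirelson, *Random complex zeroes, III. Decay of the hole probability*, Israel J. Math. 147 (2005).

[WX] H. Wu, S.-Y. Xie, *Hole probabilities of random zeros on compact Riemann surfaces*, preprint (2024).

[ZZ] O. Zeitouni, S. Zelditch, *Large deviations of empirical measures of zeros of random polynomials*, Int. Math. Res. Not. (2010).
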